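\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\Ha}{\mathcal H^1}
\newcommand{\cc}{\mathbf c}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Cracks in elastic films]{Vertical cracks in energy minimizing epitaxially strained films}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The variational model for epitaxially strained films allows the profile to have vertical cracks. We prove that cracks do occur in global minimizers, and we find the exact range of periods for which this happens.
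\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A crystalline film grown on a substrate with a different lattice spacing is strained, and it can lower its elastic energy by giving up its flat shape (see \cite{AT,Gr}). Experiments and computations indicate that the valleys of the resulting profile may sharpen until they behave like cracks; see \cite{CG,GN,SM,YS}. In this paper we ask whether cracks are present in the ground states of the standard variational model.

We work in the two-dimensional setting of \cite{BC,FM}. The film occupies the region between a rigid substrate $\{y\le0\}$ and the graph of an $\ell$-periodic function $h\ge0$, and $\Om_h$ denotes one period of this region. The displacement $u$ has periodic gradient and satisfies $u(x,0)=(e_0x,0)$, where $e_0\ne0$ is the mismatch. With $E(u):=\frac12(\nabla u+\nabla u^T)$, the energy is
\begin{equation}\label{energy}
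\mathcal G(h,u):=\int_{\Om_h}\Bigl[\mu|E(u)|^2+\frac\lambda2(\operatorname{div}u)^2\Bigr]dz+\gamma\Ha(\Gamma_h)+2\gamma\Ha(\Sigma_h).
\end{equation}
Here $\mu>0$, $\mu+\lambda>0$ and $\gamma>0$. The profile $h$ is lower semicontinuous and of bounded variation, and $\Gamma_h$ is its graph, completed at the jumps. The set $\Sigma_h$ consists of the \emph{vertical cracks}, which are the segments running from $h(x)$ up to $\min\{h(x-),h(x+)\}$ at the points where these values differ. Bonnetier and Chambolle \cite{BC} obtained \eqref{energy} by relaxing the energy of smooth profiles, and showed that the problem
\begin{equation}\label{min}
\min\{\mathcal G(h,u):\ |\Om_h|=d\}
\end{equation}
has a solution for every $d>0$.

Cracks have been part of the theory ever since. Minimizers have at most finitely many cusps and cracks in a period, and their graphs are of class $C^1$ elsewhere. This was proved by Fonseca, Fusco, Leoni and Morini \cite{FFLM1}, adapted to a rigid substrate in \cite{DF,FM}, and extended to films with dislocations in \cite{FFLM2}. Cracks also have to be allowed for in the study of contact angles \cite{DP} and in the existence theory in higher dimensions \cite{CS,CF,KP}. Scaling laws and the formation of islands are studied in \cite{BGZ,GZ}. As far as we know, however, no minimizer has been shown to contain a crack, for any value of the parameters. The closest result goes in the opposite direction: Fusco and Morini \cite{FM} proved that minimizing profiles are of class $C^1$ whenever $\ell<\ell_c$, where
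\[
\ell_c:=\frac{\gamma\,(2\mu+\lambda)}{e_0^2\,\mu(\mu+\lambda)}.
\]
We show that above this value all sufficiently thick minimizers are cracked.

\begin{theorem}\label{th:main}
Let $\ell>\ell_c$. There exist positive constants $d_0,c,C$ such that, if $d\ge d_0$, the profile $h$ of every minimizer of \eqref{min} has the following properties after a horizontal translation:
\begin{itemize}
\item[(i)] $h$ is even, $c\le h(\ell/2)\le C$, and $|h(x)-d/\ell|\le C$ for all $|x|<\ell/2$;
\item[(ii)] $h$ has exactly one vertical crack in each period, of length $d/\ell+O(1)$, and no cusp points.
\end{itemize}
Moreover, $h(x)-d/\ell\to\sqrt{\ell^2/4-x^2}-\pi\ell/8$ locally uniformly in $(-\ell/2,\ell/2)$ as $d\to\infty$.
\end{theorem}

Thus the film splits into columns with rounded tops. Adjacent columns touch along a crack, which stops at a positive distance from the substrate. In particular, the energy has no minimizer among smooth profiles in this regime. The condition on the period is sharp, and the next result includes the borderline case.

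\begin{theorem}\label{th:short}
Let $\ell\le\ell_c$ and $d>0$. The profile of every minimizer of \eqref{min} satisfies
\[
|h(x)-h(x')|^2\le|x-x'|\,(\ell-|x-x'|)\qquad\text{whenever }|x-x'|\le\ell,
\]
and so it has no cracks. Hence \eqref{min} has a cracked minimizer for some $d$ if and only if $\ell>\ell_c$.
\end{theorem}

Our starting point is the scheme used in \cite{FFLM2} to prove that dislocations lie exactly at the bottom of the film. Lifting the film turns the volume constraint into a one-sided penalization. By an argument of Chambolle and Larsen \cite{CL}, this gives an interior ball condition with a uniform radius. That condition upgrades the convergence of minimizers in a singular limit to convergence of their normals, and a comparison argument then yields an exact statement before the limit is reached. In \cite{FFLM2} the large parameter is $\gamma$. Here it is $d$, and the exact statement is that the gap between two columns has width zero.

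The last step is where a new argument is needed. Energy bounds show that the gap is narrow, but not that it is closed. Closing a gap of width $\de$ saves a large multiple of $\de$ in surface energy, but it may cost an elastic energy of order $\de|\log\de|$. The logarithm is absent only if the crack tip is in pure opening mode, and any amount of shear at the tip, however small, rules out a crack (see Remark~\ref{rm:shear}). We therefore prove that the column is symmetric and that the gap is closed at the same time. Symmetrizing the top of the column gains a length which is quadratic in its asymmetry. By parity the elastic cost is also quadratic, and by Saint-Venant's principle its coefficient is exponentially small. For the symmetric column, a construction with the Airy function closes the gap at a cost of order $\de$.

In Section~\ref{sec:shape} we prove Theorem~\ref{th:short} and find the asymptotic shape of thick films. Theorem~\ref{th:main} is proved in Section~\ref{sec:crack}. We do not decide whether cusp points occur for other values of $d$.

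\section{The shape of minimizing films}\label{sec:shape}

\subsection{Setting of the problem}

Dividing lengths by $\ell$, displacements by $e_0\ell$ and the energy by $\gamma\ell$ amounts to multiplying $\mu$ and $\lambda$ by $e_0^2\ell/\gamma$. We therefore assume that $\ell=\gamma=e_0=1$. Unless otherwise indicated, constants depend only on $\mu$ and $\lambda$. We set
\[
W(E):=\tfrac12\C E:E=\mu|E|^2+\tfrac\lambda2(\operatorname{tr}E)^2,\qquad
v_0(x,y):=\Bigl(x,\frac{-\lambda y}{2\mu+\lambda}\Bigr),
\]
and $W_0:=W(E(v_0))=2\mu(\mu+\lambda)/(2\mu+\lambda)$. Then $W(E)\ge W_0E_{11}^2$, and the condition $\ell>\ell_c$ becomes $W_0>2$.

Let $AP$ be the class of lower semicontinuous $1$-periodic functions $h:\R\to[0,\infty)$ with finite pointwise variation over a period. We write $h^+(x)$ and $h^-(x)$ for the larger and the smaller of $h(x+)$ and $h(x-)$, and $\Om_h^\#:=\{0<y<h(x)\}$. The sets $\Om_h$, $\Gamma_h$ and $\Sigma_h$ are the parts lying over $[-\frac12,\frac12)$ of
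\[
\Om_h^\#,\qquad\{h^-(x)\le y\le h^+(x)\},\qquad\{h(x)<h^-(x),\ h(x)\le y\le h^-(x)\},
\]
respectively. A point $(x,h(x))$ is a \emph{cusp point} if $h(x)=h^-(x)$ and the left and right derivatives of $h$ at $x$ are $-\infty$ and $+\infty$.

A displacement $u\in H^1_{loc}(\Om_h^\#;\R^2)$ is \emph{admissible} if $E(u)\in L^2(\Om_h)$, $u(x+1,y)=u(x,y)+(1,0)$, and $u(x,0)=(x,0)$ on $\{h>0\}$. The difference of two admissible displacements is called a \emph{variation}. We put
\[
\E(h):=\min_{u\text{ admissible}}\int_{\Om_h}W(E(u))\,dz,\qquad L(h):=\Ha(\Gamma_h)+2\Ha(\Sigma_h),
\]
and $G:=\E+L$. A \emph{minimizer} is a profile which minimizes $G$ under the constraint $|\Om_h|=d$.

The minimum defining $\E(h)$ is attained at a unique displacement $u_h$. Its stress $\C E(u_h)$ is orthogonal in $L^2(\Om_h)$ to the strain of every variation. If $g\le h$, then $\E(g)\le\E(h)$. If $h$ is even, uniqueness gives
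\begin{equation}\label{sym}
u_h=Ru_h\circ R,\qquad R(x,y):=(-x,y).
\end{equation}

Let $h$ be a minimizer and let $g\in AP$ satisfy $g\le h$. The missing area can be restored by lifting $\Om_g$ and inserting underneath it a flat layer with displacement $v_0$. This gives the unilateral minimality property of \cite[Theorem~2.7]{FFLM2},
\begin{equation}\label{uni}
G(h)\le G(g)+W_0\,|\Om_h\setminus\Om_g|.
\end{equation}
The following consequence is \cite[Lemma~2.9]{FFLM2} in the absence of dislocations; see also \cite{CL,FFLM1,FM}. The radius does not depend on $d$.

\begin{lemma}\label{lm:ball}
Let $h$ be a minimizer and let $0<\varrho<\min\{1/W_0,1/2\}$. Every point of $\Gamma_h\cup\Sigma_h$ lies on the boundary of an open disc of radius $\varrho$ contained in $\Om_h^\#\cup\{y\le0\}$.
\end{lemma}

We also need two classical facts on singular solutions of the Lam\'e system $\operatorname{div}\C E(u)=0$. They go back to Williams \cite{W1,W2}, and we refer to \cite{G1,G2} for the rigorous theory.

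\begin{proposition}\label{pr:corner}
Let $v\in H^1$ solve the Lam\'e system in a quarter disc $Q$ with vertex $0$. Assume that $v$ vanishes on one straight side and has constant traction on the other. Then $\int_{Q\cap B_r}|\nabla v|^2dz=o(r)$ as $r\to0$.
\end{proposition}

\begin{proof}
By the theory just quoted, $v\in W^{2,p}$ near the vertex, with $p\in(1,2)$, provided that the characteristic equation of the corner has no root with $0<\operatorname{Re}\alpha\le2-2/p$. For a clamped and a free side meeting at a right angle, this equation is
\[
2\varkappa\cos\pi\alpha=4\alpha^2-\varkappa^2-1,\qquad\varkappa:=\frac{\lambda+3\mu}{\lambda+\mu}>1.
\]
Suppose that $0<\operatorname{Re}\alpha\le\frac12$. If $\alpha$ is not real, the imaginary parts of the two sides have opposite signs. If $\alpha$ is real, the left side is nonnegative and the right side is negative. So there is no such root. As there are only finitely many roots with $0<\operatorname{Re}\alpha<1$, we may take $p>4/3$. Then $\nabla v\in L^q$ near the vertex for some $q>4$, and H\"older's inequality gives the claim.
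\end{proof}

\begin{proposition}\label{pr:tip}
Let $u\in H^1$ solve the Lam\'e system in a disc $B_\rho(z_0)$ slit along a radius, with zero traction on both faces of the slit. Take polar coordinates $(r,\theta)$ at $z_0$ with $\theta=\pm\pi$ on the slit, and set
\[
\phi_1:=r^{3/2}\cos^3\tfrac\theta2,\qquad\phi_2:=r^{3/2}\sin\tfrac\theta2\cos^2\tfrac\theta2.
\]
Then $\C E(u)=\cof\nabla^2(k_1\phi_1+k_2\phi_2)+\sigma_{reg}$ in $B_{\rho/2}(z_0)$, where
\[
|k_1|+|k_2|+\|\sigma_{reg}\|_{L^\infty(B_{\rho/2}(z_0))}\le C(\rho)\,\|E(u)\|_{L^2(B_\rho(z_0))}.
\]
\end{proposition}

In particular,
\begin{equation}\label{trace}
\operatorname{tr}\C E(u)=\tfrac12r^{-1/2}\bigl(3k_1\cos\tfrac\theta2+k_2\sin\tfrac\theta2\bigr)+O(1).
\end{equation}

\begin{remark}\label{rm:shear}
If a minimizer has a crack at $x_0$ and $h(x_0)>0$, then $k_2=0$ at its tip. Indeed, for small $\de$ apply \eqref{uni} with $g:=h(x_0)$ on $[x_0-\de,x_0+\de]$ and $g:=h$ in the rest of the period. Since $L(g)\le L(h)+2\de$, the elastic energy stored in the removed slot is $O(\de)$. If $k_2\neq0$, then \eqref{trace} shows that it is at least $c\,\de|\log\de|$ for some $c>0$.
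\end{remark}

\subsection{Comparison with semicircles}

Let $h\in AP$ and $a:=h(\frac12)$. We join $(-\frac12,a)$ to $(\frac12,a)$ by following the graph of $h$, moving vertically from $h(x-)$ to $h(x)$ and then to $h(x+)$ at each discontinuity. Cracks are traversed twice, so this curve has length $L(h)$. Let $\cc=(x,y)$ be its arclength parametrization, and set
\[
s(x):=\sqrt{\tfrac14-x^2},\qquad\xi(x):=(2s(x),-2x).
\]
The unit field $\xi$ is tangent to the semicircles $y=s(x)+\text{const}$. An integration by parts gives $\int\cc'\cdot\xi=\frac\pi4+2(|\Om_h|-a)$. Therefore
\begin{equation}\label{calib}
L(h)=2(|\Om_h|-a)+\frac\pi4+\D(h),\qquad\D(h):=\frac12\int_0^{L(h)}|\cc'-\xi(x)|^2.
\end{equation}
Where $|x|<\frac12$ we also have
\begin{equation}\label{slope}
\bigl|(y-s(x))'\bigr|=\frac{|y'\xi_1-x'\xi_2|}{\xi_1}\le\frac{|\cc'-\xi|}{\xi_1}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:short}]
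Let $W_0\le2$ and let $h$ be a minimizer. By translation invariance, the estimate follows once we show that $h\le a+s$ in $(-\frac12,\frac12)$. Let $g:=\min\{h,a+s\}$, extended periodically. By \eqref{uni} and \eqref{calib},
\[
\bigl[\E(h)-\E(g)\bigr]+\bigl[\D(h)-\D(g)\bigr]\le(W_0-2)|\Om_h\setminus\Om_g|\le0.
\]
The first bracket is nonnegative. Arcs of the semicircle do not contribute to $\D(g)$, so the second bracket is the integral of $\frac12|\cc'-\xi|^2$ over $\{y>a+s(x)\}$. Hence both brackets vanish. By \eqref{slope}, the positive part of $y-a-s(x)$ is constant along the part of $\cc$ where $|x|<\frac12$.

Suppose that this constant is positive. Since $\E(h)=\E(g)$, the strain $E(u_h)$ vanishes in the open region between the two graphs. By analyticity it vanishes in all of $\Om_h\cap\{|x|<\frac12\}$, which is incompatible with $u_h(x,0)=(x,0)$. This proves the estimate. The last assertion of the theorem then follows from Theorem~\ref{th:main}.
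\end{proof}

The quantity $\D(h)$ measures the distance of $h$ from a semicircle in the following sense.

\begin{lemma}\label{lm:deficit}
Let $h\in AP$, $H:=h(0)-\frac12$ and $0<\eta\le\frac14$. There is a constant $C_\eta$, depending only on $\eta$, such that, with $\D=\D(h)$,
\begin{align*}
|h(x)-H-s(x)|&\le C_\eta(\D+\sqrt\D)&&\text{if }|x|\le\tfrac12-\eta,\\
h(x)-H-s(\tfrac12-\eta)&\le C_\eta(\D+\sqrt\D)&&\text{if }\tfrac12-\eta\le|x|\le\tfrac12.
\end{align*}
\end{lemma}

\begin{proof}
Let $l$ be the length of the arc of $\cc$ where $|x|\le\frac12-\eta$. On this arc $\xi_1\ge c_\eta>0$, and so
\[
c_\eta l\le\int x'+\int|\cc'-\xi|\le1+\sqrt{2\D l}.
\]
Thus $l\le C_\eta(1+\D)$, and integrating \eqref{slope} gives the first estimate.

Where $x\le-\frac14$ and $y'<0$ we have $|\cc'-\xi|\ge\frac12$. Hence the total descent of $\cc$ in $\{x\le-\frac14\}$ is at most $8\D$. The same bound holds for its total ascent in $\{x\ge\frac14\}$. The second estimate now follows from the first one at $x=\pm(\frac12-\eta)$.
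\end{proof}

\subsection{Thick films}

In the rest of the paper $W_0>2$. We denote by $h$ a minimizer of area $d$, translated so that
\[
a:=h(\tfrac12)=\min h,
\]
and we set $H:=h(0)-\frac12$. All statements about large $d$ are uniform with respect to the choice of $h$.

For $b\ge0$, let $\E_\infty(b)$ be the minimal elastic energy of the infinite profile which equals $b$ on $\frac12+\mathbb Z$ and $+\infty$ elsewhere. This is a half-plane with one infinite crack in each period. The function $\E_\infty$ is finite and nondecreasing. We put $f(b):=\E_\infty(b)-2b$.

\begin{proposition}\label{pr:limit}
As $d\to\infty$ we have $\D(h)\to0$ and $G(h)=2d+\frac\pi4+\min f+o(1)$, and every limit point of $a$ minimizes $f$. There are constants $a_0\in(0,\frac12]$, $a_1$ and $C_0$ such that, for large $d$,
\begin{equation}\label{bounds}
a_0\le a\le a_1,\qquad|H-d|\le C_0,\qquad\sup h\le d+C_0.
\end{equation}
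\end{proposition}

\begin{proof}
\noindent{\bf Step 1.} (Upper bounds) Let $0\le b\le d-\frac\pi8$. The profile equal to $d-\frac\pi8+s$ in $(-\frac12,\frac12)$ and to $b$ at $\pm\frac12$ has area $d$. Its elastic energy is at most $\E_\infty(b)$, and $\D$ vanishes on it. Minimality and \eqref{calib} give
\begin{equation}\label{upper}
\E(h)-2a+\D(h)\le f(b).
\end{equation}
On almost every horizontal line below height $a$ the mean value of $E_{11}(u_h)$ is $1$, so $\E(h)\ge W_0a$. Since $W_0>2$, \eqref{upper} with $b=0$ shows that $a$, $\D(h)$ and $\E(h)$ are bounded.

Lemma~\ref{lm:deficit} now gives $d\le\sup h\le H+C$. On the other hand, $L(h)\ge2(H-a)$ and \eqref{calib} give $H\le d+C$. By Lemma~\ref{lm:deficit} again, $h\to+\infty$ locally uniformly in $(-\frac12,\frac12)$.

\noindent{\bf Step 2.} (Lower bound) Take a sequence $d\to\infty$ along which $a\to a_*$. By Korn's inequality and the boundary condition, for each $\eta>0$ the displacements $u_h$ are eventually bounded in $H^1$ of the rectangles
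\[
(-\tfrac12+\eta,\tfrac12-\eta)\times(0,1/\eta)\qquad\text{and}\qquad(-1,1)\times(0,a_*-\eta),
\]
the second of which may be empty. A subsequence converges weakly on all these rectangles to a displacement which is admissible for $\E_\infty(a_*)$. Thus $\E_\infty(a_*)\le\liminf\E(h)$, and \eqref{upper} yields
\[
f(a_*)+\limsup\D(h)\le\inf f.
\]
This proves all the assertions except the lower bound on $a$.

\noindent{\bf Step 3.} (The tip stays above the substrate) It remains to show that $0$ does not minimize $f$. Let $u$ attain $\E_\infty(0)$ in the half-strip $(-\frac12,\frac12)\times(0,\infty)$, and let $v:=u-(x,0)$. Proposition~\ref{pr:corner} applies to $v$ at the two corners $(\pm\frac12,0)$.

For small $b>0$, let $\zeta$ be a cut-off function which vanishes within distance $b$ of the corners, equals $1$ at distance greater than $2b$, and satisfies $|\nabla\zeta|\le C/b$. Then $(x,0)+\zeta v$ is admissible for $\E_\infty(b)$. Since $v=0$ on $\{y=0\}$, Poincar\'e's inequality and Proposition~\ref{pr:corner} give $\E_\infty(b)\le\E_\infty(0)+o(b)$. Hence $f(b)<f(0)$ for small $b$.
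\end{proof}

We next use the interior ball condition to control the slopes, as in Step~3 of the proof of \cite[Theorem~2.18]{FFLM2}. We write $\mathbf e_\theta:=(\cos\theta,\sin\theta)$.

\begin{lemma}\label{lm:lip}
For large $d$ there are Lipschitz functions $x_\pm$ on $[a_1+2,H]$ and $r$ on $[0,\pi]$ such that
\begin{gather*}
\{x\in(-\tfrac12,\tfrac12):h(x)>y\}=(x_-(y),x_+(y))\qquad\text{for }a_1+2\le y\le H,\\
\Om_h\cap\{y>H\}=\{z_c+\rho\,\mathbf e_\theta:\ 0<\theta<\pi,\ 0<\rho<r(\theta)\}.
\end{gather*}
Here $z_c$ is the midpoint of the section at height $H$, and $r(0)=r(\pi)$ is half the length of that section. Moreover, $x_\pm\mp\frac12$ and $r-\frac12$ tend to zero in the $W^{1,\infty}$ norm as $d\to\infty$.
\end{lemma}

\begin{proof}
Let $V:=\{|x|<\frac12,\ y<h(x)\}$. Fix $\varrho$ as in Lemma~\ref{lm:ball} and a small $\e>0$. Given $|x_c|\le2\e$, let $p$ be the distance function from the half-line $\{x_c\}\times(-\infty,H]$. By Lemma~\ref{lm:deficit} and Proposition~\ref{pr:limit}, for large $d$ we have
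\begin{equation}\label{sandwich}
\{p<\tfrac12-\e-|x_c|\}\subset V\subset\{p<\tfrac12+\e+|x_c|\}.
\end{equation}

We claim that every $z=(x,y)\in\partial V$ with $y>a+1$ lies on the boundary of a disc $B_\varrho(z-\varrho\nu_z)\subset V$, where $|\nu_z|=1$. If $|x|<\frac12$, the disc given by Lemma~\ref{lm:ball} lies above height $a$. It cannot meet the lines $x=\pm\frac12$, and so it is contained in $V$. Letting $x\uparrow\frac12$ we obtain such a disc at $(\frac12,h(\frac12-))$, if this point is above height $a+1$. Its downward translates serve for the other points of $\partial V$ on the line $x=\frac12$. The line $x=-\frac12$ is treated in the same way.

By \eqref{sandwich}, $p(z)\ge\frac12-3\e$ and $p(z-\varrho\nu_z)\le\frac12+3\e-\varrho$. Since $p$ is convex, it follows that $\varrho\,\nabla p(z)\cdot\nu_z\ge\varrho-6\e$, and hence
\begin{equation}\label{normal}
|\nu_z-\nabla p(z)|\le C\sqrt\e.
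\end{equation}
In particular, $z-\tau\nabla p(z)\in V$ for $0<\tau<\varrho$. Consider the horizontal rays issuing from $(x_c,y)$, with $a_1+2\le y\le H$, and the rays issuing from $(x_c,H)$ in the directions $\mathbf e_\theta$, with $0\le\theta\le\pi$. By the last observation and \eqref{sandwich}, each of them meets $\partial V$ exactly once.

Let $z$ and $z'$ be two of these intersection points. Neither belongs to the disc of the other, so
\[
(z'-z)\cdot\nu_z\ge-\frac{|z'-z|^2}{2\varrho},\qquad(z'-z)\cdot\nu_{z'}\le\frac{|z'-z|^2}{2\varrho}.
\]
As $\nabla p$ is Lipschitz on $\{p\ge\frac14\}$, \eqref{normal} gives
\[
|(z'-z)\cdot\nabla p(z)|\le C\bigl(\sqrt\e+|z'-z|\bigr)|z'-z|.
\]
For nearby rays $|z'-z|\le C\e$, by \eqref{sandwich}. Therefore the distance at which a ray meets $\partial V$ is a $C\sqrt\e$-Lipschitz function of its height or angle, and it differs from $\frac12$ by at most $\e+|x_c|$.

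Taking $x_c=0$ we obtain $x_\pm$. Taking then $x_c=\frac12(x_-(H)+x_+(H))$ we obtain $r$. Since $\e$ is arbitrary, the proof is complete.
\end{proof}

\section{The formation of cracks}\label{sec:crack}

\subsection{Closing a symmetric gap}

The following estimate contains no logarithm, and its constant does not depend on the height or on the shape of the column.

\begin{proposition}\label{pr:close}
There is a constant $C_*$ with the following property. Let $a\in[a_0,a_1]$, $0\le\de\le a_0/10$ and $b:=(1-\de)/2$. Let $g\in AP$ be even, with $g=a$ on $[b,1-b]$ and $g\ge a+3$ on $(-b,b)$. Define $\hat g\in AP$ by
\[
\hat g(x):=g((1-\de)x)\quad\text{for }|x|<\tfrac12,\qquad\hat g(\pm\tfrac12):=a.
\]
Then $\E(\hat g)\le\E(g)+C_*\de$.
\end{proposition}

\begin{proof}
We may assume that $\de>0$. Both $\E(g)$ and $\E(\hat g)$ are at most $\E_\infty(a_1)$. Let $K:=[b,1-b]\times[a,a+1]$, and let $\Om'$ be obtained from $\Om_{\hat g}$ by removing the periodic copies of $K$.

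\noindent{\bf Step 1.} (Stretching the column) Let $\chi:\R\to[0,1]$ be a fixed smooth function which vanishes on $(-\infty,\frac12]$ and equals $1$ on $[1,\infty)$. For $|x|\le\frac12$ set
\[
\Psi(x,y):=\bigl((1-\de\chi(y-a))x,\ y\bigr).
\]
This map sends $\Om'$ into $\Om_g$, and it is the identity for $y\le a+\frac12$. Hence $u':=\nabla\Psi^T(u_g\circ\Psi)$ satisfies the boundary and periodicity conditions on $\Om'$, and
\[
E(u')=\nabla\Psi^T\,(E(u_g)\circ\Psi)\,\nabla\Psi+((u_g)_1\circ\Psi)\,\nabla^2\Psi_1.
\]
We have $|\nabla\Psi-\mathrm{Id}|+|\nabla^2\Psi|\le C\de$, and $\nabla^2\Psi$ vanishes unless $a+\frac12\le y\le a+1$. By Korn's inequality, $u_g$ is bounded in $L^2((-b,b)\times(0,a+1))$. Therefore
\begin{equation}\label{stretch}
\int_{\Om'}W(E(u'))\,dz\le\E(g)+C\de.
\end{equation}

\noindent{\bf Step 2.} (The stress near the crack) Let $\sigma:=\C E(u_{\hat g})$. We apply Proposition~\ref{pr:tip} at the tip $z_0:=(\frac12,a)$, with $\rho=a_0$. By \eqref{sym} and periodicity, $\operatorname{tr}\sigma$ is even with respect to the line $x=\frac12$. So $k_2=0$, by \eqref{trace}.

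Now $|\nabla^2\phi_1|\le Cr^{-1/2}|\cos\frac\theta2|$, and above the tip $|\cos\frac\theta2|\le|\sin\theta|=|x-\frac12|/r$. Away from the tip we use the standard estimates for the Lam\'e system up to a flat traction-free boundary. In the rectangle
\[
N:=\{|x-\tfrac12|\le2\de,\ a-\de\le y\le a+2\}
\]
we obtain
\begin{equation}\label{stress}
|\sigma|\le Cr^{-1/2},\qquad\text{and}\qquad|\sigma|\le C\bigl(1+\de(y-a)^{-3/2}\bigr)\quad\text{if }y>a.
\end{equation}

Let $U:=(0,1)\times(0,a+3)$ and $S:=\{\frac12\}\times[a,a+3)$. Since the faces of $S$ are traction free, $\sigma$ is divergence free in all of $U$. Thus $\sigma=\cof\nabla^2\phi$ for some $\phi\in H^2(U)$, and $\phi\in C^1(N)$ by \eqref{stress}. The traction condition says that $\nabla\phi$ is constant along $S$. Subtracting an affine function, we may assume that $\phi$ and $\nabla\phi$ vanish on $S$.

Let $\zeta$ be a cut-off function supported in the interior of $N$ and equal to $1$ near $K$, with $|\nabla^j\zeta|\le C\de^{-j}$ for $j=0,1,2$. In $N\cap\{y\le a+\de\}$, integrating the first bound in \eqref{stress} from the tip gives $|\nabla^j\phi|\le Cr^{3/2-j}$. In the rest of $N$, integrating the second bound horizontally from $S$ gives
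\[
|\nabla^j\phi|\le C\de^{2-j}\bigl(1+\de(y-a)^{-3/2}\bigr),\qquad j=0,1,2.
\]
Consequently
\begin{equation}\label{airy}
\int_U|\nabla^2(\zeta\phi)|^2dz\le C\de+C\de\int_\de^2(1+\de^2\tau^{-3})\,d\tau\le C\de.
\end{equation}

\noindent{\bf Step 3.} (Duality) Let $\sigma':=\sigma-\cof\nabla^2(\zeta\phi)$, with the correction repeated periodically. This symmetric field vanishes near $K$. The components of $\nabla(\zeta\phi)$ belong to $H_0^1(U\setminus S)$, so the rows of the correction are orthogonal to the gradients of all functions in $H^1(U\setminus S)$. Hence $\sigma'$, like $\sigma$, is orthogonal to the strain of every variation on $\Om_{\hat g}$.

Cutting off $u'-u_{\hat g}$ inside the neighborhood of $K$ where $\sigma'=0$ produces such a variation. With $W^*(\sigma):=\frac12\C^{-1}\sigma:\sigma$, Young's inequality therefore gives
\begin{align*}
\int_{\Om'}W(E(u'))\,dz&\ge\int_{\Om'}\bigl[\sigma':E(u')-W^*(\sigma')\bigr]dz\\
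&=\int_{\Om_{\hat g}}\bigl[\sigma':E(u_{\hat g})-W^*(\sigma')\bigr]dz
=\E(\hat g)-\int_{\Om_{\hat g}}W^*(\sigma-\sigma')\,dz.
\end{align*}
The conclusion follows from \eqref{stretch} and \eqref{airy}.
\end{proof}

\subsection{Symmetrization of the top}\label{sub:sym}

We return to the minimizer $h$, with $d$ large, and fix
\[
T:=\max\{C_*,C_0\}+1,\qquad t:=d-T.
\]
By \eqref{bounds}, $1\le H-t\le C$. Let $I:=(x_-(t),x_+(t))$, and let $\de:=1-|I|$ be the width of the gap at height $t$. By Lemma~\ref{lm:lip}, $\de\to0$ as $d\to\infty$.

We translate the film horizontally, by at most $\de/2$, so that $I=(-b,b)$ with $b=(1-\de)/2$, and we keep the notation of Lemma~\ref{lm:lip}. Define $h_1\in AP$ by $h_1:=h$ on $I$ and $h_1:=a$ on $[b,1-b]$. Since $a=\min h$, we have $h_1\le h$.

We call $\Om_{h_1}\cap\{y>t\}$ the \emph{cap}. Let $A$ be its area and $P$ the length of its boundary, without the base. Set
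\[
m:=\frac{x_++x_-}2,\qquad w:=\frac{x_+-x_-}2,\qquad q:=r^2=q_e+q_o,
\]
where $q_e$ and $q_o$ are the even and odd parts of $q$ under $\theta\mapsto\pi-\theta$. We measure the asymmetry of the cap by
\[
\alpha:=\int_t^H(m')^2dy+\int_0^\pi(q_o')^2d\theta.
\]
We have $m(t)=0$, and $q_o$ vanishes at $0$, $\frac\pi2$ and $\pi$. So $\alpha=0$ only if the cap is symmetric, and
\begin{equation}\label{wirt}
4\int_0^\pi q_o^2\,d\theta\le\int_0^\pi(q_o')^2d\theta.
\end{equation}

The \emph{symmetrized cap} is
\[
\{t<y\le H,\ |x|<w(y)\}\cup\bigl\{(0,H)+\rho\,\mathbf e_\theta:\ 0<\theta<\pi,\ 0<\rho<\sqrt{q_e(\theta)}\bigr\}.
\]
It has base $I\times\{t\}$ and area $A$. We denote by $P^*$ the length of its boundary, without the base.

The symmetrized cap is again a subgraph. Indeed, $w$ is nonincreasing. Moreover, $r(\theta)\cos\theta$ is nonincreasing on $[0,\pi]$, because the original cap is a subgraph. It follows that
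\[
q_e(\theta)\cos^2\theta=\tfrac12\bigl(r(\theta)\cos\theta\bigr)^2+\tfrac12\bigl(r(\pi-\theta)\cos(\pi-\theta)\bigr)^2
\]
is nonincreasing on $[0,\frac\pi2]$, so the abscissa is monotone along the new boundary. Let $h_2\in AP$ be the even profile obtained from $h_1$ by replacing the cap with the symmetrized cap.

\begin{proposition}\label{pr:sym}
For large $d$ we have $P^*\le P-\frac12\alpha$ and $\E(h_2)\le\E(h_1)+\frac14\alpha$.
\end{proposition}

The proof requires two estimates near the top of the column. We write $\Om_i:=\Om_{h_i}$ and $u^*:=u_{h_2}$.

\begin{lemma}\label{lm:top}
For large $d$, every variation $v$ on $\Om_1$ satisfies
\begin{equation}\label{korn}
\int_{\Om_1\cap\{y>t\}}|\nabla v|^2dz\le Cd\int_{\Om_1}W(E(v))\,dz.
\end{equation}
Moreover, there is $c>0$ such that
\begin{equation}\label{decay}
|\nabla u^*(z)|^2\le Ce^{-cd}\dist(z,\partial\Om_2)^{-1/2}\qquad\text{for }z\in\Om_2\cap\{y>t\}.
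\end{equation}
\end{lemma}

\begin{proof}
\noindent{\bf Step 1.} (Korn's inequality) By Lemma~\ref{lm:lip}, each of the sets $\Om_i\cap\{y>t-2\}$ is the image of a rectangle of bounded height surmounted by a half-disc, under a bi-Lipschitz map whose gradient is uniformly close to the identity. Their Korn constants are therefore bounded.

Cover the column of $\Om_1$ by the rectangles $I\times(j,j+2)$, for integers $0\le j\le t-2$, and by $\Om_1\cap\{y>t-2\}$. On each of these sets, $\nabla v$ differs in $L^2$ from a constant skew matrix by at most $C$ times the local norm of $E(v)$. On the first rectangle this matrix may be taken to be zero, because $v$ vanishes on the substrate. Comparing consecutive matrices on the overlaps and using the Cauchy--Schwarz inequality, we find that the last one has norm at most $C\sqrt d\,\|E(v)\|_{L^2(\Om_1)}$. This proves \eqref{korn}.

\noindent{\bf Step 2.} (Saint-Venant's principle, cf.\ \cite{To}) Let $e(\tau)$ be the elastic energy of $u^*$ above height $\tau$, so that $e(\tau)\le\E_\infty(a_1)$. For $a\le\tau\le t-1$, use a cut-off function in $I\times(\tau,\tau+1)$ to join $u^*$ to the infinitesimal rigid motion given there by Korn's inequality. Continue with this rigid motion above height $\tau+1$. The minimality of $u^*$ yields $e(\tau)\le C(e(\tau)-e(\tau+1))$, and by iteration $e(t-2)\le Ce^{-cd}$.

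By \eqref{sym}, the skew part of $\nabla u^*$ has mean value zero on $\Om_2\cap\{y>t-2\}$. Thus
\begin{equation}\label{sv}
\int_{\Om_2\cap\{y>t-2\}}|\nabla u^*|^2dz\le Ce^{-cd}.
\end{equation}

\noindent{\bf Step 3.} (Decay at the boundary) Given $\e>0$, there is $\rho_0\in(0,\frac14)$ with the following property for large $d$. Within distance $\rho_0$ of any $z'\in\partial\Om_2\cap\{y\ge t-1\}$, the set $\Om_2$ is a rotated subgraph with Lipschitz constant at most $\e$. After flattening, $u^*$ becomes a solution $\tilde u$, with the natural boundary condition, of a system whose coefficients differ from $\C$ by at most $C\e$.

In a half-disc $B_\rho^+$, compare $\tilde u$ with the solution of the Lam\'e system which has the same values on the curved side and zero traction on the flat side. By Korn's inequality, their gradients differ in $L^2$ by at most $C\e\|\nabla\tilde u\|_{L^2(B_\rho^+)}$. The boundary estimate for the comparison function then gives
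\[
\int_{B^+_{\vartheta\rho}}|\nabla\tilde u|^2dz\le C(\vartheta^2+\e^2)\int_{B_\rho^+}|\nabla\tilde u|^2dz,\qquad0<\vartheta<1.
\]
Choose $\e=\vartheta$ so small that the factor is at most $\vartheta^{3/2}$. Iterating and using \eqref{sv}, we obtain
\[
\int_{\Om_2\cap B_\rho(z')}|\nabla u^*|^2dz\le Ce^{-cd}\rho^{3/2}\qquad\text{for }0<\rho\le1.
\]
Now \eqref{decay} follows from the interior gradient estimate in the disc with center $z$ and radius $\dist(z,\partial\Om_2)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:sym}]
\noindent{\bf Step 1.} (Length) Since $w'$ and $m'$ tend to zero uniformly, below height $H$ we have
\[
\sqrt{1+(w'+m')^2}+\sqrt{1+(w'-m')^2}-2\sqrt{1+(w')^2}\ge\tfrac12(m')^2.
\]
Above height $H$ the length is $\int_0^\pi F(q,q')\,d\theta$, with $F(q,p):=\sqrt{q+p^2/(4q)}$. This integral takes the same value at $q_e+q_o$ and at $q_e-q_o$. The Hessian of $F$ at $(\frac14,0)$ is $\operatorname{diag}(-2,2)$, and $(q,q')\to(\frac14,0)$ uniformly. By Taylor's formula and \eqref{wirt},
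\[
\int_0^\pi\bigl[F(q,q')-F(q_e,q_e')\bigr]d\theta=\int_0^\pi\bigl[(q_o')^2-q_o^2\bigr]d\theta+o(1)\int_0^\pi(q_o')^2d\theta.
\]
By \eqref{wirt} again, the right side is at least $\frac12\int_0^\pi(q_o')^2d\theta$. Adding the two contributions gives the first inequality.

\noindent{\bf Step 2.} (A change of variables) Define $\Phi:\Om_2\to\Om_1$ as the identity for $y\le t$, and by
\begin{align*}
\Phi(x,y)&:=(x+m(y),y)&&\text{for }t\le y\le H,\\
\Phi\bigl((0,H)+\rho\,\mathbf e_\theta\bigr)&:=z_c+\rho\sqrt{1+q_o(\theta)/q_e(\theta)}\;\mathbf e_\theta&&\text{for }0\le\theta\le\pi.
\end{align*}
These definitions match, because $m(t)=0$, $z_c=(m(H),H)$ and $q_o(0)=q_o(\pi)=0$. The map $\Phi$ is bi-Lipschitz. Its reflection $\widetilde\Phi:=R\circ\Phi\circ R$ is given by the same formulas with $(-m,-q_o)$ in place of $(m,q_o)$.

Let $\beta$ be equal to $0$, $|m'(y)|$ and $|q_o(\theta)|+|q_o'(\theta)|$ in the three regions, respectively. Then $\beta\to0$ uniformly, and differentiation gives
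\begin{equation}\label{parity}
|\nabla\Phi-\mathrm{Id}|+|\nabla\widetilde\Phi-\mathrm{Id}|\le C\beta,\qquad|\nabla\Phi+\nabla\widetilde\Phi-2\,\mathrm{Id}|\le C\beta^2.
\end{equation}
The function $\beta$ is constant on each of the horizontal or radial segments which make up the symmetrized cap. The integral of $\dist(\cdot,\partial\Om_2)^{-1/2}$ along these segments is bounded. Hence \eqref{decay} and \eqref{wirt} imply
\begin{equation}\label{small}
J:=\int_{\Om_2}\beta^2|\nabla u^*|^2dz\le Ce^{-cd}\alpha.
\end{equation}

\noindent{\bf Step 3.} (Elastic energy) For a matrix $M$ near the identity, consider the symmetric bilinear form
\[
B(M)[X,Y]:=\tfrac12\,\C(XM^{-1})_{sym}:(YM^{-1})_{sym}\,\det M,
\]
which depends smoothly on $M$. The displacement $\bar u:=u^*\circ\Phi^{-1}$ is admissible for $h_1$, and its energy is $\int_{\Om_2}B(\nabla\Phi)[\nabla u^*,\nabla u^*]\,dz$.

By \eqref{sym}, $u^*\circ\widetilde\Phi^{-1}=R\bar u\circ R$. The last integral is therefore unchanged if $\Phi$ is replaced by $\widetilde\Phi$. By \eqref{parity} we have $|B(\nabla\Phi)+B(\nabla\widetilde\Phi)-2B(\mathrm{Id})|\le C\beta^2$. Averaging the two expressions for the energy of $\bar u$, we get
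\begin{equation}\label{second}
\int_{\Om_1}W(E(\bar u))\,dz\ge\E(h_2)-CJ.
\end{equation}

Let $v:=u_{h_1}-\bar u$ and $Z:=\int_{\Om_1}W(E(v))\,dz$. Since $v\circ\Phi$ is a variation on $\Om_2$, we have $\int_{\Om_2}B(\mathrm{Id})[\nabla u^*,\nabla(v\circ\Phi)]\,dz=0$. By \eqref{parity} and \eqref{korn},
\[
\Bigl|\int_{\Om_1}\C E(\bar u):E(v)\,dz\Bigr|
=2\Bigl|\int_{\Om_2}\bigl(B(\nabla\Phi)-B(\mathrm{Id})\bigr)[\nabla u^*,\nabla(v\circ\Phi)]\,dz\Bigr|\le C\sqrt{d\,JZ}.
\]
We expand the energy of $u_{h_1}=\bar u+v$ and use \eqref{second} and \eqref{small} to obtain
\[
\E(h_1)\ge\E(h_2)-CJ-C\sqrt{d\,JZ}+Z\ge\E(h_2)-Cd\,e^{-cd}\alpha.
\]
For large $d$ this gives the second inequality.
\end{proof}

\subsection{Existence of the crack}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We keep the notation of Subsection~\ref{sub:sym}.

\noindent{\bf Step 1.} (The competitor) In one period the graph of $h$ must go from height $t$ down to height $a$ and back. Also, the area of the film below height $t$ is at most $t$. Thus
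\begin{equation}\label{orig}
L(h)\ge P+2(t-a),\qquad A\ge d-t=T.
\end{equation}
For large $d$, Proposition~\ref{pr:close} applies to $g=h_2$. Let $h_3:=\hat g$. By Propositions~\ref{pr:close} and~\ref{pr:sym}, and since $h_1\le h$,
\begin{equation}\label{el}
\E(h_3)\le\E(h)+\tfrac14\alpha+C_*\de.
\end{equation}
The horizontal dilation increases the total horizontal variation of the boundary of the cap from $1-\de$ to $1$, and so it adds at most $\de$ to its length. Using \eqref{orig} and Proposition~\ref{pr:sym}, we find
\begin{equation}\label{len}
L(h_3)\le P^*+\de+2(t-a)\le L(h)-\tfrac12\alpha+\de.
\end{equation}

The area of $\Om_{h_3}$ exceeds $d$ by
\[
\tau:=\frac{A}{1-\de}-T\ge\de T,
\]
and $\tau$ stays bounded as $d\to\infty$. We remove this excess by shortening the column: let $h_4:=h_3-\tau$ in $(-\frac12,\frac12)$ and $h_4(\pm\frac12):=a$. For large $d$ we have $t-\tau>a$. Then $h_4\in AP$, $|\Om_{h_4}|=d$, $\E(h_4)\le\E(h_3)$ and $L(h_4)=L(h_3)-2\tau$. By \eqref{el} and \eqref{len},
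\[
G(h_4)\le G(h)-\tfrac14\alpha-(2T-C_*-1)\,\de.
\]
Since $h$ is a minimizer and $T\ge C_*+1$, we conclude that $\alpha=0$ and $\de=0$.

\noindent{\bf Step 2.} (Conclusion) As $\de=0$, no translation took place in Subsection~\ref{sub:sym}, and $h>d-T$ on all of $(-\frac12,\frac12)$. As $\alpha=0$, the profile is even. Together with \eqref{bounds}, this proves (i).

It also shows that there is a crack at $x=\frac12$, running from height $a\in[a_0,a_1]$ to height $h^-(\frac12)\in[d-T,d+C_0]$. By Lemma~\ref{lm:lip}, the film is a Lipschitz domain near every point of its free boundary with $|x|<\frac12$. Hence there are no other cracks and no cusp points, which proves (ii).

Finally, $h-H\to s$ locally uniformly in $(-\frac12,\frac12)$, by Lemma~\ref{lm:deficit} and Proposition~\ref{pr:limit}. By (i), $h-H$ is uniformly bounded on this interval. Integrating, we obtain $d-H\to\pi/8$, and the last assertion follows.
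\end{proof}

\end{document}
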